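# Indiscernibles in strongly dependent theories, via complete ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that, for $T$ strongly dependent and $\mu\ge|T|+|A|$, every set of at least $\beth_{|T|^+}(\mu)$ tuples of a fixed finite length contains an $A$-indiscernible sequence of length $\mu^+$. The proof works with complete ideals on the index set. It applies to every theory without infinitely many independent orders, and it gives the bound $\beth_{k+1}(\mu)^+$ when the tuples have dp-rank at most $k<\omega$.

## Annotated content

**§0 Introduction**

**§1 The tree of independent orders**

[Strong dependence makes a tree of finite sequences of formulas well founded. Its rank is the ordinal in the theorem.]

**§2 Ideals and ladders**

[If there are no indiscernibles, every sufficiently complete ideal has a long half graph made of positive sets (2.4).]

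**§3 Extracting indiscernibles**

[Each such half graph adds one more independent order (3.2). The theorem follows (3.3, 3.4).]

**§4 Concluding remarks**

[(A) Finite dimension. (B) The bound in terms of Shelah's rank. Neither part is used in §§1–3.]

## §0 Introduction

In a stable theory, every long enough sequence has a long indiscernible subsequence [Sh:c]. Shelah extended this to strongly dependent theories in [Sh:863, §4]. We prove his theorem in the following form.

**0.1 Theorem.** *Let $T$ be strongly dependent and $m<\omega$. There is $\zeta<|T|^+$, depending only on $T$ and $m$, such that whenever $|T|+|A|\le\mu$, every sequence of $m$-tuples of length $\beth_{\zeta+1}(\mu)^+$ has a subsequence of length $\mu^+$ which is indiscernible over $A$.*

Kaplan and Shelah showed that such a statement is not provable in ZFC for all dependent theories [KS1], nor for infinite tuples in real closed fields [KS2]. Watson [Wa] has extraction theorems for a different class, the theories with bounded $k$-splitting.

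The only earlier proof we know is that of [Sh:863]. It introduces several orders on triples (type, model, set) and a rank on such triples. It then shows that strong dependence bounds the rank, and inducts on the rank while passing to subsequences and submodels.

Here the sequence stays fixed, and only an ideal on its index set changes. If there are no indiscernibles, we find a half graph whose points are *positive sets* (§2). Summing the ideal along these sets gives a new ideal, at the cost of one exponential in completeness. The new order is automatically independent of those found earlier, because each of its points is positive for the old ideal (§3). So we never construct mutually indiscernible sequences, and the only rank needed is that of a well founded tree of formulas (§1). No result of [Sh:863] is used.

Several ingredients are borrowed.

- Paying for each drop in rank with exponentials, and working with a point outside an elementary submodel, are as in [Sh:863, §4].
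- Elementary submodels and ideals are standard tools for Erdős–Rado theorems; see [BHT].
- Claim 2.2 is the familiar argument giving indiscernibles at a measurable cardinal.
- The first two stages of 2.4 adapt Shelah's arguments on non-splitting and the order property ([Sh:c, I §2], [Sh:300, Ch. I]), with positive sets in place of elements.
- Independent orders (ird patterns) come from [Sh:c, III §7], and 1.3(1) is well known; see [GH].

**0.2 Notation.** $T$ is a complete first order theory, $|T|\ge\aleph_0$, and $\mathfrak C$ is its monster model. Letters $a,b,c,d,e$ denote finite tuples. We fix $m<\omega$, and $x$ is an $m$-tuple of variables. The formula $\varphi^{\mathrm{if}(P)}$ is $\varphi$ if $P$ holds and $\neg\varphi$ otherwise.

## §1 The tree of independent orders

**1.1 Definition.** $T$ is *strongly dependent* if there are no formulas $\varphi_i(z,y_i)$, with $z$ finite, and parameters $b_{i,j}$ ($i,j<\omega$) such that
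$$\{\varphi_i(z,b_{i,j})^{\mathrm{if}(j=\eta(i))}:i,j<\omega\}$$
is consistent for every $\eta\in{}^\omega\omega$.

**1.2 Definition.** Let $\bar\varphi=\langle\varphi_i(x,y_i):i<n\rangle$ be a sequence of formulas without parameters, and let $1\le w<\omega$.

1) A *$(\bar\varphi,w)$-array* is a family $\langle b_{i,j}:i<n,\ j<w\rangle$ with each $b_{i,j}$ of the length of $y_i$.

2) A set $X\subseteq{}^m\mathfrak C$ *fills* the array if for every $\eta\in{}^nw$ some $a\in X$ satisfies
$$\models\varphi_i(a,b_{i,j})\iff j<\eta(i)\qquad(i<n,\ j<w).$$

3) $\mathcal T_m$ is the tree of all $\bar\varphi$ such that, for every $w$, the set ${}^m\mathfrak C$ fills some $(\bar\varphi,w)$-array. It is *well founded* if it has no infinite branch.

**1.3 Observation.** 1) If $T$ is strongly dependent, then $\mathcal T_m$ is well founded.

2) If $\mathcal T_m$ is well founded, then every $\varphi(x,y)$ is dependent. That is, there is a finite bound on the size of a Boolean independent family of instances $\varphi(x,b)$.

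*Proof.* 1) Given an infinite branch $\langle\varphi_i:i<\omega\rangle$, compactness yields $b_{i,j}$ such that $\{\varphi_i(x,b_{i,j})^{\mathrm{if}(j\le\eta(i))}:i,j<\omega\}$ is consistent for each $\eta\in{}^\omega\omega$. A realization of this set satisfies $\varphi_i(x,b_{i,j})\wedge\neg\varphi_i(x,b_{i,j+1})$ exactly when $j=\eta(i)$. This contradicts 1.1.

2) Any $nw$ independent instances of $\varphi$ form an array filled by ${}^m\mathfrak C$. So without a bound, $\langle\varphi,\varphi,\dots\rangle$ is an infinite branch. $\square_{1.3}$

**1.4 Definition.** If $\mathcal T_m$ is well founded, let
$$\operatorname{rk}(\bar\varphi)=\sup\{\operatorname{rk}(\bar\varphi^\frown\langle\varphi\rangle)+1:\bar\varphi^\frown\langle\varphi\rangle\in\mathcal T_m\},\qquad \zeta_m=\operatorname{rk}(\langle\rangle).$$

Each node has at most $|T|$ immediate successors, so by induction every rank is below $|T|^+$. In particular $\zeta_m<|T|^+$.

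## §2 Ideals and ladders

**2.1 Hypothesis and notation** (until the end of 3.2).

1) $\mathcal T_m$ is well founded, $|T|+|A|\le\mu<\lambda$, and $\lambda$ is regular. The sequence of $m$-tuples $\langle a_t:t<\lambda\rangle$ has **no** $A$-indiscernible subsequence of length $\mu^+$.

2) For a formula $\psi(x)$ over $\mathfrak C$, let $[\psi]=\{t<\lambda:\ \models\psi(a_t)\}$. These sets form a Boolean algebra $\mathcal D$.

3) An *ideal* is a proper ideal on $\lambda$ containing the bounded sets. Its members are *null*, and the other subsets of $\lambda$ are *positive*. It is *$\theta^+$-complete* if every union of $\theta$ null sets is null.

**2.2 Claim.** *Let $p$ be a set of formulas over $\mathfrak C$ which contains $\psi$ or $\neg\psi$ for every $\psi(x)$. Then $\bigcap_{\psi\in p_0}[\psi]$ is bounded in $\lambda$ for some $p_0\subseteq p$ with $|p_0|\le\mu$.*

*Proof.* Suppose not. Then $p$ is a complete type over $\mathfrak C$. For $n<\omega$, choose $d_n$ realizing $p$ over $A\cup\{a_t:t<\lambda\}\cup\{d_k:k<n\}$. Next choose increasing $t_i<\lambda$, for $i<\mu^+$, such that $c_i:=a_{t_i}$ realizes $p$ over
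$$A\cup\{c_j:j<i\}\cup\{d_n:n<\omega\}.$$
This is possible because each step involves at most $\mu$ formulas.

Let $i_1<\dots<i_k$ and $n<k$. Both $c_{i_{k-n}}$ and $d_n$ realize $p$ over $A$ together with $c_{i_1},\dots,c_{i_{k-n-1}},d_{n-1},\dots,d_0$. Replacing one entry at a time, from the right, we get
$$(c_{i_1},\dots,c_{i_k})\equiv_A(c_{i_1},\dots,c_{i_{k-1}},d_0)\equiv_A\dots\equiv_A(d_{k-1},\dots,d_0).$$
So $\langle c_i:i<\mu^+\rangle$ is indiscernible over $A$, contrary to 2.1. $\square_{2.2}$

**2.3 Definition.** A *$\theta^+$-ladder* for an ideal $I$ consists of a formula $\varphi(x,y)$, sets $S_\beta=[\varphi(x,e_\beta)]$ and $I$-positive sets $W_\alpha$ (for $\alpha,\beta<\theta^+$), and an ultrafilter $U$ on $\theta^+$ containing the final segments, such that:

(a) $W_\alpha\subseteq S_\beta$ whenever $\beta<\alpha$;

(b) $\{\beta:W_\alpha\cap S_\beta=\emptyset\}\in U$ for every $\alpha$.

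**2.4 Main Claim.** *If $\theta\ge\mu$, then every $(2^\theta)^+$-complete ideal $I$ has a $\theta^+$-ladder.*

*Proof.* Let $\chi$ be large. Choose $\mathfrak B\prec(\mathcal H(\chi),\in)$ of cardinality $2^\theta$, closed under sequences of length $\le\theta$, with $\theta+1\subseteq\mathfrak B$ and $\lambda,I,\mathcal D\in\mathfrak B$. By completeness, some $t^*<\lambda$ lies in no null set belonging to $\mathfrak B$.

*Stage A.* We show:

> $(*)$ If $\mathcal W\subseteq\mathfrak B$ is a family of at most $\theta$ positive sets, then there is $S\in\mathcal D\cap\mathfrak B$ such that $t^*\in S$ and $W\setminus S$ is positive for every $W\in\mathcal W$.

Define the *shadow* of $S\subseteq\lambda$ by
$$\operatorname{sh}(S)=\{W\in\mathcal W:W\setminus S\in I\}.$$
Suppose $(*)$ fails, so no member of $\mathcal D\cap\mathfrak B$ with empty shadow contains $t^*$. Then:

> $(**)$ If $S,S'\in\mathcal D\cap\mathfrak B$ have the same shadow, then $t^*\in S\iff t^*\in S'$.

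[Why? A member of $\operatorname{sh}(S\setminus S')$ is almost contained in $S$, hence in $S'$. It is also almost disjoint from $S'$, so it is null, which is impossible. Thus $\operatorname{sh}(S\setminus S')=\emptyset$ and $t^*\notin S\setminus S'$. By symmetry, $t^*\notin S'\setminus S$.]

Let $p$ consist of all $\psi(x)$ over $\mathfrak C$ such that $[\psi]$ has the same shadow as some $S\in\mathcal D\cap\mathfrak B$ containing $t^*$. By closure, $\mathfrak B$ contains $\mathcal W$ and every sequence of at most $\theta$ subsets of $\mathcal W$. We now use elementarity twice.

First, given $\psi$, there is $S\in\mathcal D\cap\mathfrak B$ with $\operatorname{sh}(S)=\operatorname{sh}([\psi])$ and $\operatorname{sh}(\lambda\setminus S)=\operatorname{sh}([\neg\psi])$. One of $S$ and $\lambda\setminus S$ contains $t^*$, so $\psi\in p$ or $\neg\psi\in p$.

Hence, by 2.2, there are $\psi_i\in p$ ($i<\mu$) with $\bigcap_i[\psi_i]\in I$. So, second, $\mathfrak B$ contains a sequence $\langle S_i:i<\mu\rangle$ of members of $\mathcal D$ with
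$$\operatorname{sh}(S_i)=\operatorname{sh}([\psi_i])\ \text{ for all } i,\qquad \bigcap_iS_i\in I.$$
By $(**)$, every $S_i$ contains $t^*$. So $t^*$ lies in a null set belonging to $\mathfrak B$. This contradiction proves $(*)$.

*Stage B.* By induction on $\beta<\theta^+$, choose $S_\beta\in\mathcal D\cap\mathfrak B$ containing $t^*$, and put $Z_\beta=\bigcap_{\gamma<\beta}S_\gamma$, with $Z_0=\lambda$. To choose $S_\beta$, apply $(*)$ to the positive Boolean combinations of the sets $S_\gamma,Z_\gamma$ ($\gamma<\beta$). Each $Z_\alpha$ belongs to $\mathfrak B$ and contains $t^*$. Thus:

(i) $Z_\alpha$ is positive, and $Z_\alpha\subseteq S_\beta$ for $\beta<\alpha$;

(ii) if a Boolean combination $W$ of the sets $S_\gamma,Z_\gamma$ ($\gamma<\beta$) is positive, then so is $W\setminus S_\beta$.

Both properties pass to subsequences of $\langle(S_\beta,Z_\beta):\beta<\theta^+\rangle$. As $|T|\le\theta$, we may therefore assume that $S_\beta=[\varphi(x,e_\beta)]$ for a single formula $\varphi$. Let $U$ be any ultrafilter on $\theta^+$ containing the final segments.

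*Stage C.* Fix $\alpha<\theta^+$. For finite $F\subseteq\theta^+$, the sets $S_\gamma$ ($\gamma\in F$) cut $Z_\alpha$ into $2^{|F|}$ cells, some possibly empty. Choose $F$ of maximal size such that all the cells are positive. This is possible because $F=\emptyset$ qualifies and $\varphi$ is dependent, by 1.3(2).

Let $\beta>\max(F\cup\{\alpha\})$. By (ii), $W\setminus S_\beta$ is positive for every cell $W$. So, by maximality of $F$, the set $W\cap S_\beta$ is null for some cell $W$. There are finitely many cells, so for one of them, $W$,
$$E=\{\beta:W\cap S_\beta\in I\}\in U.$$
Put $W_\alpha=W\setminus\bigcup_{\beta\in E}S_\beta$. We have removed at most $\theta^+\le2^\theta$ null sets from $W$, so $W_\alpha$ is positive. Clause 2.3(b) holds by construction, and 2.3(a) holds because $W_\alpha\subseteq Z_\alpha$. $\square_{2.4}$

## §3 Extracting indiscernibles

**3.1 Definition.** An ideal $I$ *carries* $\bar\varphi$ if, for every $w$ and all finitely many $I$-positive sets $Y_0,\dots,Y_{k-1}$, there is a single $(\bar\varphi,w)$-array filled by each of the sets $\{a_t:t\in Y_l\}$.

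Every ideal carries the empty sequence. A sequence carried by an ideal belongs to $\mathcal T_m$.

**3.2 Claim.** *Let $I$ be a $\theta^+$-complete ideal with a $\theta^+$-ladder as in 2.3, and let*
$$J=\{Y\subseteq\lambda:\ Y\cap W_\alpha\in I\text{ for all large enough }\alpha<\theta^+\}.$$

1) *$J$ is a $\theta^+$-complete ideal containing $I$.*

2) *If $I$ carries $\bar\varphi$, then $J$ carries $\bar\varphi^\frown\langle\varphi\rangle$.*

*Proof.* 1) Clearly $I\subseteq J$. The ideal $J$ is proper because the $W_\alpha$ are $I$-positive. It is $\theta^+$-complete because $I$ is and $\theta^+$ is regular.

2) Let $w$ and $J$-positive sets $Y_l$ ($l<k$) be given. By induction on $j<w$, choose:

- for each $l<k$, an ordinal $\alpha(j,l)$ above $\beta_0,\dots,\beta_{j-1}$ such that $Y_{j,l}:=Y_l\cap W_{\alpha(j,l)}$ is $I$-positive;
- then $\beta_j$ such that $S_{\beta_j}$ is disjoint from $W_{\alpha(j',l)}$ for all $j'\le j$ and $l<k$.

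The first choice is possible because $Y_l\notin J$, and the second by 2.3(b). Using also 2.3(a), for $t\in Y_{j',l}$ and $j<w$ we have
$$\models\varphi(a_t,e_{\beta_j})\iff j<j'.$$

As $I$ carries $\bar\varphi$, one $(\bar\varphi,w)$-array is filled by all the $wk$ sets $\{a_t:t\in Y_{j',l}\}$. Append the row $\langle e_{\beta_j}:j<w\rangle$ to it. Each $\{a_t:t\in Y_l\}$ fills the new array: a pattern $\eta^\frown\langle j'\rangle$ is realized by some $a_t$ with $t\in Y_{j',l}$. $\square_{3.2}$

We can now prove the theorem.

**3.3 Theorem.** *Assume that $\mathcal T_m$ is well founded, $|T|+|A|\le\mu$, and $\lambda=\beth_{\zeta_m+1}(\mu)^+$. Then every sequence of $m$-tuples of length $\lambda$ has an $A$-indiscernible subsequence of length $\mu^+$.*

*Proof.* Otherwise 2.1 holds. By induction on $n<\omega$, we choose $\bar\varphi_n\in\mathcal T_m$ and an ideal $I_n$ such that
$$I_n\text{ carries }\bar\varphi_n\text{ and is }(2^{\theta_n})^+\text{-complete},\qquad\text{where }\theta_n=\beth_{\operatorname{rk}(\bar\varphi_n)}(\mu).$$
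Start with the empty sequence and the ideal of bounded sets.

Given $\bar\varphi_n$ and $I_n$, Claims 2.4 and 3.2 yield a $\theta_n^+$-complete ideal $I_{n+1}$ carrying some $\bar\varphi_{n+1}=\bar\varphi_n{}^\frown\langle\varphi\rangle$. Then $\bar\varphi_{n+1}\in\mathcal T_m$ and $\operatorname{rk}(\bar\varphi_{n+1})<\operatorname{rk}(\bar\varphi_n)$. Hence $2^{\theta_{n+1}}\le\theta_n$, and $I_{n+1}$ is as required.

The $\bar\varphi_n$ form an infinite branch of $\mathcal T_m$, a contradiction. $\square_{3.3}$

**3.4 Conclusion.** Let $T$ be strongly dependent.

1) Theorem 0.1 holds with $\zeta=\zeta_m$.

2) If $|T|+|A|\le\mu$, $\mathbf I\subseteq{}^m\mathfrak C$ and $|\mathbf I|\ge\beth_{|T|^+}(\mu)$, then some $\mu^+$ distinct members of $\mathbf I$ form an indiscernible sequence over $A$.

*Proof.* Part 1) follows from 1.3(1), 1.4 and 3.3. For 2), apply 1) to a sequence of $\beth_{\zeta_m+1}(\mu)^+<\beth_{|T|^+}(\mu)$ distinct members of $\mathbf I$. $\square_{3.4}$

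## §4 Concluding remarks

### (A) Finite dimension

**4.1 Remark.** 1) Suppose $x=x$ has dp-rank at most $k<\omega$, or just op-dimension at most $k$ in the sense of [GH]. Then $\mathcal T_m$ has no node of length $k+1$. So $\zeta_m\le k$, and length $\beth_{k+1}(\mu)^+$ suffices.

2) The hypothesis of 3.3 is strictly weaker than strong dependence. Every stable theory satisfies it, with $\zeta_m=0$.

### (B) The bound in terms of Shelah's rank

Conclusion 3.4 contains the theorem in the abstract of [Sh:863] and its uniform version, [Sh:863, 4.1(2)]. In [Sh:863, 4.1(1)] the length is given as $\beth_{2\times(\zeta(*)+1)}(\mu)^+$, where $\zeta(*)=\text{dp-rk}^m_\ell(T)$ and $\ell\in\{8,9\}$. Ladders give this form too, with $\zeta(*)+1$ in place of $2\times(\zeta(*)+1)$.

We recall what we need of the definition of this rank [Sh:863, 3.2, 3.5]. It assigns a value $R(a,M,B)$ to the triple $(\operatorname{tp}(a/M\cup B),M,B)$, where $M\prec\mathfrak C$. For $\ell=8$ all triples are *admissible*. For $\ell=9$ the type must be finitely satisfiable in $M$. The ordinal $\zeta(*)$ is the supremum of $R$ over admissible triples.

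The rank is invariant under automorphisms, and its successor clause includes the following case.

> $\boxtimes$ Let $D=\bigcup_{i<\omega}c_i$. Then $R(a,M,B)\ge R(a,N,B\cup D)+1$ provided that:
>
> (a) $(a,M,B)$, $(a,M^+,B)$ and $(a,N,B\cup D)$ are admissible;
>
> (b) $M\cup N\cup D\cup c_\omega\subseteq M^+$, and $\operatorname{tp}(M^+/M\cup B\cup a)$ is finitely satisfiable in $M$;
>
> (c) $\langle c_i:i\le\omega\rangle$ is indiscernible over $N\cup B$;
>
> (d) for some $\varphi$, we have $\models\varphi(a,c_\omega)\wedge\neg\varphi(a,c_i)$ for all $i<\omega$.

Coordinates of the $c_i$ that lie in $B$ are constant along the sequence. They are counted among the extra parameters from $B$ which that definition allows.

**4.2 Claim.** *If $T$ is strongly dependent and $\zeta(*)<\infty$, then 0.1 also holds with $\zeta=\zeta(*)$.*

*Proof.* Otherwise 2.1 holds with $\lambda=\beth_{\zeta(*)+1}(\mu)^+$. Fix a $\lambda^+$-saturated $M^*\prec\mathfrak C$ containing all the $a_t$. By saturation, the parameters $e_\beta$ of a ladder can be taken in $M^*$. Let
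$$r(t,C,B)=\min\{R(a_t,M,B):C\subseteq M,\ (a_t,M,B)\text{ admissible}\}.$$
This is defined, since any $M\supseteq C\cup a_t$ qualifies. It is at most $\zeta(*)$ and is nondecreasing in $C$. We prove by induction on $\xi\le\zeta(*)+1$:

> $\odot_\xi$ For every $\beth_\xi(\mu)^+$-complete ideal $I$ and every countable $B$, there is $C\subseteq M^*$ with $|C|\le\beth_\xi(\mu)$ and $\{t:r(t,C,B)<\xi\}\in I$.

This suffices, since $\odot_{\zeta(*)+1}$ is false for the ideal of bounded sets.

The case $\xi=0$ is trivial, and at limits we take the union of the earlier sets $C$. So assume $\odot_\xi$, put $\theta=\beth_\xi(\mu)$, and suppose that $I,B$ violate $\odot_{\xi+1}$. Then all the sets
$$G_C=\{t:r(t,C,B)\le\xi\}\qquad(C\subseteq M^*,\ |C|\le2^\theta)$$
are positive. They shrink as $C$ grows, so $\{Y:Y\cap G_C\in I\text{ for some }C\}$ is again a $(2^\theta)^+$-complete ideal. Replacing $I$ by it, we may assume that every $\lambda\setminus G_C$ is null.

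Take a $\theta^+$-ladder for $I$ by 2.4, and let $J$ be as in 3.2. Let $q(y)$ be the limit along $U$ of the types $\operatorname{tp}(e_\beta/\mathfrak C)$. For $i<\omega$, let $c_i$ realize $q$ over $M^*\cup B\cup\bigcup_{j<i}c_j$, and put $D=\bigcup_{i<\omega}c_i$. This Morley sequence is indiscernible over $M^*\cup B$. By 2.3(b), $\neg\varphi(a_t,c_i)$ holds for all $t\in\bigcup_\alpha W_\alpha$ and $i<\omega$.

Apply $\odot_\xi$ to $J$ and $B\cup D$ to get $C$. Choose $N$ with $C\subseteq N\prec M^*$ and $|N|\le\theta$, such that every formula over $N\cup B\cup D$ satisfied by some $a_t$ is satisfied in $N$. Then each $(a_t,N,B\cup D)$ is admissible. Let $C'=N\cup\bigcup_{\beta<\theta^+}e_\beta$ and
$$Y=\{t\in G_{C'}:r(t,C,B\cup D)\ge\xi\}.$$
Since $\lambda\setminus Y\in J$, the set $Y$ meets $W_\alpha$ for all large $\alpha$.

The type $q_0=q\restriction(N\cup B\cup D)$ has at most $\theta$ formulas. So we can choose $\alpha$ such that $Y\cap W_\alpha\neq\emptyset$ and each formula of $q_0$ is satisfied by some $e_\beta$ with $\beta<\alpha$. Fix $t\in Y\cap W_\alpha$ and put $a=a_t$.

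By 2.3(a), $q_0\cup\{\varphi(a,y)\}$ is finitely satisfiable in $\{e_\beta:\beta<\theta^+\}$. Extend it to a complete type over $N\cup B\cup D\cup a$ with the same property, and let $c_\omega$ realize this type. Then $\bar c=\langle c_i:i\le\omega\rangle$ satisfies $\boxtimes$(c) and (d). Moreover, $\operatorname{tp}(\bar c/N\cup B\cup a)$ is finitely satisfiable in $C'$: in any formula of it, replace the $c_i$ by suitable $e_\beta$, from the last to the first.

As $t\in G_{C'}$, there is an admissible $(a,M,B)$ with $C'\subseteq M$ and $R(a,M,B)\le\xi$. Expand $M$ by the traces of all $(B\cup a)$-definable relations, and take an $\|M\|^+$-saturated elementary extension $M^+$ of this expansion. By compactness, embed $M^+$ in $\mathfrak C$ over $M$ so that the new predicates are still the traces of the same relations.

By elementarity, $\operatorname{tp}(M^+/M\cup B\cup a)$ is finitely satisfiable in $M$, and $(a,M^+,B)$ is admissible. By saturation, $M^+$ contains a copy of $\bar c$ over $N\cup B\cup a$. Applying $\boxtimes$ to this copy, and then invariance, we get
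$$\xi\ge R(a,M,B)>R(a,N,B\cup D)\ge r(t,C,B\cup D)\ge\xi,$$
a contradiction. $\square_{4.2}$

## References

[BHT] J. Baumgartner, A. Hajnal and S. Todorčević, *Extensions of the Erdős–Rado theorem*, in: Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993.

[GH] V. Guingona and C. D. Hill, *On a common generalization of Shelah's 2-rank, dp-rank, and o-minimal dimension*, arXiv:1307.4113.

[KS1] I. Kaplan and S. Shelah, *A dependent theory with few indiscernibles*, Israel J. Math. 202 (2014), 59–103.

[KS2] I. Kaplan and S. Shelah, *Examples in dependent theories*, J. Symbolic Logic 79 (2014), 585–619.

[Sh:c] S. Shelah, *Classification Theory and the Number of Non-isomorphic Models*, 2nd edition, North-Holland, 1990.

[Sh:300] S. Shelah, *Universal classes*, in: Classification Theory (Chicago, 1985), Lecture Notes in Math. 1292, Springer, 1987.

[Sh:863] S. Shelah, *Strongly dependent theories*, Israel J. Math. 204 (2014), 1–83; arXiv:math/0504197. Item numbers refer to the arXiv text.

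[Wa] C. Watson, *Indiscernible extraction in theories with bounded $k$-splitting*, arXiv:2610.22002.
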